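\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}

\title{Deformations and cobordisms of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary condition and a sufficient condition, in terms of contact orders of Puiseux roots, for one plane curve singularity to deform to another. They solve the adjacency problem outside an explicit range of ratios of contact orders. For branches with $h$ Puiseux pairs we prove a converse to the semicontinuity of the semigroup, up to a factor $h+O(\sqrt h)$, and show that no factor below $h$ works. For cobordisms of algebraic knots a universal factor is enough. In particular, an algebraic cobordism need not come with a deformation.
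\end{abstract}

\maketitle

\section{Introduction}

By a \emph{singularity} we mean the topological type of a reduced germ of a plane curve, which we identify with its link. A singularity $K$ \emph{deforms} to a singularity $L$ if there is a holomorphic family $f_t(x,y)$ such that, at the origin, $f_0$ has type $K$ and $f_t$ has type $L$ for all small $t\neq0$. The \emph{adjacency problem} asks for which pairs this happens.

Arnold \cite{Arnold} solved the problem for simple singularities. Alberich-Carrami\~nana and Ro\'e \cite{AR} solved it for families that are linear in $t$, and gave a necessary condition and a sufficient condition in general, using Enriques diagrams. Deformations of parametrisations are studied in \cite{Borodzik,FPP}. The classical obstruction is the semicontinuity of the spectrum \cite{Steenbrink}, a form of which can be proved by knot theory \cite{BN}.

Knot theory enters because a deformation between two irreducible singularities produces an \emph{algebraic cobordism} from $L$ to $K$, i.e.\ a piece of a smooth algebraic curve between two concentric spheres, with $L$ on the inner one. Its genus is $g(K)-g(L)$ (see Feller \cite{FellerOptimal}). Write $0=\Gamma_K(0)<\Gamma_K(1)<\cdots$ for the elements of the semigroup of $K$. Bodn\'ar, Celoria, and Golla \cite{BCG} showed that any smooth cobordism of this genus forces
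\begin{equation}\label{e:semi}
\Gamma_K(k)\ge\Gamma_L(k)\quad\text{for all }k.
\end{equation}
For deformations this is due to Gorsky and N\'emethi \cite{GN}; see also Borodzik and Livingston \cite{BL}.

In this paper we ask how far such obstructions are from being sufficient, and whether cobordisms can detect deformations at all. Our first result holds for any number of branches. If $K$ has multiplicity $M$, in general coordinates it has $M$ Puiseux roots $y_k(x)$, with \emph{contact orders} $c_K(k,l)=\ord(y_k-y_l)$ for $k\ne l$. A \emph{labelling} is an injection $\sigma$ from the roots of $L$ to the roots of $K$. We let $\sigma_*c_L$ be the function on pairs of roots of $K$ that equals $c_L(k,l)$ on $(\sigma k,\sigma l)$ and vanishes on all other pairs.

\begin{thm}\label{t:contact}
Let $K$ and $L$ be singularities of multiplicities $M$ and $m\ge2$.
\begin{itemize}
\item[(a)] If $K$ deforms to $L$, there are numbers $p_\sigma\ge0$ with sum $1$ such that
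\[
c_K\ge\sum_\sigma p_\sigma\,\sigma_*c_L.
\]
Moreover, $\binom M2c_K\ge\sigma_*c_L$ for some labelling $\sigma$.
\item[(b)] If some labelling satisfies $c_K(\sigma k,\sigma l)\ge c_L(k,l)+2$ for all $k\neq l$, then $K$ deforms to $L$.
\end{itemize}
\end{thm}

Call the pair $(K,L)$ \emph{resonant} if $1/(4M^2)\le c'/c<3$ for some contact order $c'$ of $K$ and some contact order $c$ of $L$.

\begin{cor}\label{c:solution}
If $(K,L)$ is not resonant, then $K$ deforms to $L$ if and only if $c_K\ge\sigma_*c_L$ for some labelling $\sigma$.
\end{cor}

On a logarithmic scale this covers almost all pairs. For instance, take the pairs of branches of given multiplicities whose characteristic exponents are at most $N$, and weight each pair by the inverse of the product of these exponents. The resonant pairs then have proportion $O(1/\log N)$. We do not obtain an exact criterion for resonant pairs; these include the well-known problem of the largest $A_n$ on a curve of given degree (see \cite{BF}).

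For branches we can also treat resonant pairs, up to a factor that does not depend on the multiplicities. Notice that \eqref{e:semi} only needs to be checked for $k\le g(L)$, since $\Gamma_L(k)=k+g(L)$ from there on.

\begin{thm}\label{t:converse}
Let $K$ and $L$ be non-trivial algebraic knots, and let $h$ be the smaller of their numbers of Puiseux pairs. If
\[
\Gamma_K(k)\ge(\sqrt h+2)^2\,\Gamma_L(k)\quad\text{for all }k\le g(L),
\]
then $K$ deforms to $L$.
\end{thm}

When $K=T_{d,d+1}$, the hypothesis holds for $d$ of order $\sqrt{g(L)}$. This case is a local counterpart, for branches, of the theorem of Greuel, Lossen, and Shustin \cite{GLS} on curves of small degree with a prescribed singularity. In Theorems~\ref{t:contact}(b) and~\ref{t:converse}, every germ of type $K$ can serve as $f_0$.

For cobordisms the dependence on $h$ disappears, and the obstruction of \cite{BCG} is complete away from resonance.

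\begin{thm}\label{t:cob}
Let $K$ and $L$ be non-trivial algebraic knots. There is an algebraic cobordism from $L$ to $K$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Gamma_K(k)\ge13\,\Gamma_L(k)$ for all $k\le g(L)$;
\item[(b)] $(K,L)$ is not resonant and \eqref{e:semi} holds.
\end{itemize}
\end{thm}

Our last result shows that the factor in Theorem~\ref{t:converse} is asymptotically optimal. It also shows that no obstruction to cobordisms can solve the adjacency problem, even up to a constant factor.

\begin{thm}\label{t:sharp}
For every $h\ge2$ and every $C<h$ there are algebraic knots $K$ and $L$, each with $h$ Puiseux pairs, such that $\Gamma_K(k)\ge C\,\Gamma_L(k)$ for all $k\le g(L)$ and there is an algebraic cobordism from $L$ to $K$, but $K$ does not deform to $L$.
\end{thm}

\subsection{Organisation of the paper}
Section~\ref{s:prelim} collects background and some estimates on semigroups. The two parts of Theorem~\ref{t:contact} are proved in Sections~\ref{s:semicont} and~\ref{s:construct}; the latter also contains the proof of Corollary~\ref{c:solution}. We prove Theorem~\ref{t:converse} in Section~\ref{s:converse} and Theorem~\ref{t:cob} in Section~\ref{s:cob}. Section~\ref{s:examples} contains an example of multiplicity $6$ and the proof of Theorem~\ref{t:sharp}.

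\section{Singularities and their invariants}\label{s:prelim}

We write $\cO=\C\{x,y\}$, and $(\varphi\cdot\psi)$ for the intersection number of two germs. The multiplicities of $K$ and $L$ are always $M$ and $m$. The classical facts below can be found in \cite{Casas,Wall}.

\subsection{Puiseux roots}
If the line $x=0$ is not tangent to a reduced germ $f$, then $f$ is a unit times $\prod_k(y-y_k)$, where the roots $y_k\in\C\{x^{1/N}\}$ have order at least $1$. The substitution $x^{1/N}\mapsto\zeta x^{1/N}$, with $\zeta=e^{2\pi i/N}$, permutes the roots. We call this permutation the \emph{monodromy}; its orbits correspond to the branches.

Up to renumbering, the contact orders depend only on the topological type; they are the data in the tree of Kuo and Lu \cite{KuoLu}. Conversely, together with the monodromy they determine the characteristic exponents of the branches and their intersection numbers, and hence the topological type.

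\subsection{Branches and semigroups}
Let $L$ be a singular branch with Puiseux characteristic $(m;\beta_1,\dots,\beta_\ell)$, so that $\ell$ is its number of Puiseux pairs. Set $\beta_0=0$, $w_1=m$, and for $1\le i\le\ell$
\[
w_{i+1}=\gcd(w_i,\beta_i),\qquad n_i=\frac{w_i}{w_{i+1}},\qquad V_i=\sum_{l\le i}w_l(\beta_l-\beta_{l-1}),\qquad k_i=\Bigl\lfloor\frac{V_i}{w_i^2}\Bigr\rfloor.
\]
Thus $n_i\ge2$, $w_{\ell+1}=1$, $V_i>m^2$, and $k_i\ge1$. The corresponding numbers for a branch $K$ carry a prime. We recall three facts.
\begin{itemize}
\item The contact orders of $L$ are the numbers $\beta_i/m$. Having contact at least $\beta_i/m$ partitions the roots into sets of size $w_i$, the \emph{clusters of level $i$}.
\item The semigroup is generated by $m<b_1<\dots<b_\ell$, where $b_i=V_i/w_i$, and $\gcd(m,b_1,\dots,b_i)=w_{i+1}$. It has $g(L)$ gaps, all smaller than $2g(L)$.
\item Consider the infinitely near points of $L$, up to the one whose blow-up creates the $i$--th rupture divisor. The squares of their multiplicities add up to $V_i$, and all later multiplicities are at most $w_{i+1}$.
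\end{itemize}
We denote by $L_i$ the branch whose characteristic is $(m;\beta_1,\dots,\beta_i)$ divided by $w_{i+1}$. So $L_0$ is smooth and $L_\ell=L$.

\begin{lemma}\label{l:estimates}
For $1\le i\le\ell$ the following hold.
\begin{itemize}
\item[(a)] $\Gamma_L(k)\ge kw_i$ for $k\le k_i$, and $k_i\le g(L)$.
\item[(b)] $\Gamma_L(k)\le\sqrt{2kV_i}+kw_{i+1}$ for all $k$.
\item[(c)] $\Gamma_L(k)\le w_i(k+g(L_{i-1}))$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements of the semigroup below $b_i$ are multiples of $w_i$, which gives the first part of (a). The second follows from $2k_i\le\Gamma_L(k_i)\le k_i+g(L)$. Part (c) holds because the semigroup of $L$ contains $w_i$ times that of $L_{i-1}$.

For (b), the germs that meet a given curve of type $L$ with multiplicity at least $\Gamma_L(k)$ form a complete ideal of colength $k$. Let $r_p$ be its multiplicities at infinitely near points, and $m_p$ those of the curve. The Hoskin--Deligne formula \cite[Section 14.5]{HS} says that $k=\sum r_p(r_p+1)/2$, so $\sum r_p^2\le2k$ and $\sum r_p\le k$. Noether's formula for a general member of the ideal gives $\Gamma_L(k)=\sum r_pm_p$. We bound the terms up to the $i$--th rupture divisor by the Cauchy--Schwarz inequality, and the others using $m_p\le w_{i+1}$.
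\end{proof}

\begin{lemma}\label{l:levels}
Suppose that $\Gamma_K(k)\ge C\,\Gamma_L(k)$ for $k\le g(L)$, and let $1\le\lambda\le C$. Then $M\ge Cm$. If $j=j(i)$ is the largest index with $w'_j\ge\lambda w_i$, then
\[
V'_j\ge\tfrac12(C-\lambda)^2k_iw_i^2.
\]
\end{lemma}

\begin{proof}
The case $k=1$ reads $M\ge Cm$, so $j$ exists. Lemma~\ref{l:estimates} gives
\[
Ck_iw_i\le\Gamma_K(k_i)\le\sqrt{2k_iV'_j}+\lambda k_iw_i.\qedhere
\]
\end{proof}

\subsection{Limits}
We give $\cO$ the topology of coefficientwise convergence, and call a germ a \emph{limit of $L$} if it lies in the closure of the set of germs of type $L$. Every germ is a limit of units, so any multiple of a limit of $L$ is again a limit of $L$.

\begin{lemma}\label{l:limit}
If a germ $f$ of type $K$ is a limit of $L$, then $K$ deforms to $L$, with $f_0=f$.
\end{lemma}

\begin{proof}
Let $\mu$ be the Milnor number of $L$. By finite determinacy, having type $L$ depends only on the $(\mu+1)$--jet. The jets without constant term and with Milnor number $\mu$ form a locally closed algebraic set, and the topological type is constant on its connected components \cite{LR}. Hence the jets of type $L$ form a constructible set, whose closure contains the jet $p_0$ of $f$. The curve selection lemma gives a holomorphic arc $p_t$ through $p_0$ that has type $L$ for $t\ne0$. Put $f_t=f+p_t-p_0$.
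\end{proof}

\section{Semicontinuity of the contact orders}\label{s:semicont}

Individual roots behave badly in a family, so we work with symmetric functions of them. Characteristic polynomials are used in a similar way by P{\l}oski \cite{Ploski}. We regard $c_K$ and $\sigma_*c_L$ as vectors in $\R^D$, where $D=\binom M2$.

\begin{prop}\label{p:weights}
If $K$ deforms to $L$, then for every vector $a=(a_{kl})_{k<l}$ of non-negative integers
\[
\langle a,c_K\rangle\ge\min_\sigma\,\langle a,\sigma_*c_L\rangle.
\]
\end{prop}

\begin{proof}
Call $\lambda$ the right-hand side. Choose a sequence of non-zero parameters $t_n\to0$, and coordinates such that $x=0$ is tangent neither to $f_0$ nor to any $f_{t_n}$. By Weierstrass preparation we may assume that $f_t$ is a monic polynomial of degree $M$ in $y$, with coefficients holomorphic in $(x,t)$. Let $y_1,\dots,y_M$ be its roots, and for each permutation $\tau$ put
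\[
\Phi_\tau=\prod_{k<l}(y_{\tau k}-y_{\tau l})^{a_{kl}}.
\]
The $r$--th elementary symmetric function $E_r$ of the $\Phi_\tau$ is a polynomial in the coefficients of $f_t$, so it is holomorphic in $(x,t)$.

For $t=t_n$ the roots are Puiseux series in $x$ of non-negative order, and $m$ of them are the roots of a germ of type $L$. Therefore $\ord\Phi_\tau\ge\lambda$ for every $\tau$, and $\ord E_r(x,t_n)\ge r\lambda$. By continuity, $\ord E_r(x,0)\ge r\lambda$ for all $r$. For $t=0$, the series $\Phi_{\rm id}$ is a root of the monic polynomial with coefficients $\pm E_r(x,0)$. Hence $\langle a,c_K\rangle=\ord\Phi_{\rm id}\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:contact}(a)]
Let $P$ be the sum of the convex hull of the vectors $\sigma_*c_L$ and the non-negative orthant. If $c_K\notin P$, there is a vector $a$ with $\langle a,c_K\rangle<\inf_P\langle a,\cdot\rangle$. Its entries are non-negative, and after perturbing and rescaling we may take them to be integers. This contradicts Proposition~\ref{p:weights}, so $c_K\in P$.

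Now consider the compact polytope of all $(q_\sigma)$ with $q_\sigma\ge0$ and $\sum q_\sigma\sigma_*c_L\le c_K$. The maximum of $\sum q_\sigma$ on it is at least $1$, and is attained at a vertex. A vertex has at most $D$ non-zero coordinates, so one of them is at least $1/D$.
\end{proof}

\section{Constructing deformations}\label{s:construct}

A labelling need not respect the monodromies. We deal with this in two steps: we first move the ramification of $K$ away from $x=0$, and then create that of $L$.

\begin{prop}\label{p:construct}
If $c_K(\sigma k,\sigma l)\ge c_L(k,l)+2$ for all $k\ne l$, then every germ of type $K$ is a limit of $L$.
\end{prop}

\begin{proof}
Let $N$ be a common denominator for the exponents in the roots of $K$ and $L$. We may take the germ to be $f=\prod(y-y_k)$. There is a unique way to write
\[
y_k=Y_k(x,x^{1/N}),\qquad Y_k(x,u)=\sum_{r=0}^{N-1}u^ry_{k,r}(x),\qquad y_{k,r}\in x\C\{x\}.
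\]
The substitution $u\mapsto\zeta u$ permutes the $Y_k$. So $\prod(y-Y_k)=P(x,y,u^N)$, where $P$ is polynomial in the last variable, and $f$ is the limit of $P(x,y,x+t)$ as $t\to0$. For $t\ne0$ the roots $Y_k(x,(x+t)^{1/N})$ of this germ lie in $x\C\{x\}$. Their contact orders are at least $\lfloor c_K(k,l)\rfloor$, because this is a lower bound for the order of each $y_{k,r}-y_{l,r}$.

We can discard the factors that are not in the image of $\sigma$. It is therefore enough to show that $F=\prod_{k=1}^m(y-\eta_k)$ is a limit of $L$ whenever
\[
\eta_k\in x\C\{x\},\qquad\ord(\eta_k-\eta_l)>c_L(k,l)+1.
\]
Let $z_1,\dots,z_m$ be the roots of a germ of type $L$, and $\gamma$ their monodromy. Define
\[
\eta_{k,r}=\frac1N\sum_{j=0}^{N-1}\zeta^{jr}\eta_{\gamma^jk},\qquad X_k(x,u)=\sum_{r=0}^{N-1}u^r\eta_{k,r}(x).
\]
Then $X_k(x,1)=\eta_k$ and $X_k(x,\zeta^{-1}u)=X_{\gamma k}(x,u)$. Consequently $\prod(y-X_k)=R(x,y,u^N)$, with $R(x,y,1)=F$.

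For $t\neq0$ consider the Puiseux series
\[
\xi_k=X_k\bigl(x,\,x^{-1/N}(x+t)^{1/N}\bigr).
\]
The substitution $x^{1/N}\mapsto\zeta x^{1/N}$ takes $\xi_k$ to $\xi_{\gamma k}$. For $r\ne0$, the series $\eta_{k,r}$ is a combination of differences of the $\eta_l$, so it has order greater than $2$; it follows that $\ord\xi_k\ge1$. Since $c_L$ is $\gamma$--invariant, we also have $\ord(\eta_{k,r}-\eta_{l,r})>c_L(k,l)+1$ for all $r$, whence
\[
\ord(\xi_k-\xi_l)>c_L(k,l).
\]
For $\varepsilon\ne0$, the series $\xi_k+\varepsilon z_k$ thus have contact orders $c_L$ and monodromy $\gamma$, so they are the roots of a germ of type $L$. Letting $\varepsilon\to0$, we see that
\[
\prod(y-\xi_k)=R(x,y,1+t/x)
\]
is a limit of $L$. This expression is a polynomial in $t$ and belongs to $\cO$ for every $t\ne0$, so its coefficients belong to $\cO$. It therefore tends to $F$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:contact}(b)]
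Combine Proposition~\ref{p:construct} with Lemma~\ref{l:limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:solution}]
By Theorem~\ref{t:contact}(a), either condition gives a labelling with $4M^2c_K\ge\sigma_*c_L$. Since the pair is not resonant, this labelling satisfies $c_K\ge3\sigma_*c_L$. Contact orders are at least $1$, so Theorem~\ref{t:contact}(b) applies, and both conditions hold.
\end{proof}

\begin{rmk}
For branches the criterion is a short computation. Let $j(i)$ be the least $j$ with $\beta'_j/M\ge\beta_i/m$; a suitable labelling can exist only if every $j(i)$ does. Put $d_j=M/w'_j$, $D_\ell=M$, and $D_{i-1}=d_{j(i)}\lfloor D_i/(n_id_{j(i)})\rfloor$. By descending induction, $D_{i-1}$ is the largest number of disjoint copies of a level-$i$ cluster of $L$ that fit among the roots of $K$ without lowering contact orders. So the labelling exists if and only if $D_0>0$.
\end{rmk}

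\section{A converse to the semicontinuity of the semigroups}\label{s:converse}

In Theorem~\ref{t:converse} the contact orders of $L$ may be much larger than those of $K$, and we have to trade multiplicity for contact. We do so by making $L$ highly tangent to the line $x=0$. The prototype is the deformation of $T_{b,ac}$ to $T_{a,bc}$ for $a\le b$; see \cite[Proposition 23]{FellerGordian}.

\subsection{Towers}
We build $L$ one Puiseux pair at a time.

\begin{lemma}\label{l:cable}
Let $G$ be a germ of type $L_{i-1}$, and let $Q$ be the ideal of all $\varphi$ with $(\varphi\cdot G)\ge V_i/w_i^2$. Every element of $Q^{n_i}$ is a limit of germs $F$ of type $L_i$ with
\[
(F\cdot x)\ge n_i\min\{(G\cdot x),V_i/w_i^2\}.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the minimal embedded resolution of $G$, or a single blow-up if $i=1$. Let $V$ be the sum of the squares of the multiplicities of $G$ at the centres of $\pi$. Thus $V=V_{i-1}/w_i^2$ if $i>1$, and $V=1$ if $i=1$. Put
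\[
n=n_i,\qquad B=nV_i/w_i^2=b_i/w_{i+1},\qquad B'=B-nV.
\]
The integer $B'$ is positive and coprime to $n$.

The strict transform of $G$ meets the last exceptional curve $E$ at a point $p$. Choose coordinates there with $E=\{u=0\}$ and $\pi^*G=u^Vv$, and give $u$ and $v$ the weights $n$ and $B'$. Suppose that the strict transform of a branch meets $E$ at $p$, with intersection number $k$. By the proximity relations, the multiplicities of this branch at the centres of $\pi$ are $k$ times those of $G$. So it has multiplicity $k\mult G$, and its equation vanishes to order $kV$ along $E$. If moreover the lowest weight part of the strict transform is $av^n+a'u^{B'}$ with $aa'\neq0$, then the branch has the resolution of $L_i$, and so has type $L_i$.

For a non-zero germ $\varphi$, write $\pi^*\varphi=u^e\psi$ with $u\nmid\psi$. If $\psi$ is a unit, then $e=(\varphi\cdot G)$. Otherwise $e\ge V$, and $\psi(u,0)$ has order $(\varphi\cdot G)-e$. In both cases
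\begin{equation}\label{e:weight}
\wt\pi^*\varphi\ge\min\{n(\varphi\cdot G),B\}.
\end{equation}
In particular, if $\varphi\in Q$, then $\pi^*\varphi$ has weight at least $B$ and is divisible by $u^V$.

Since $B>V\ge2g(L_{i-1})$, the number $B$ lies in the semigroup of $G$. Each generator of this semigroup is the intersection number of $G$ with a transverse line or with a branch of smaller multiplicity, and the strict transforms of these curves miss $p$. A suitable product $H$ of their equations therefore pulls back to $u^B$ times a unit.

Given $\varphi\in Q^n$, let $F=\varphi+sG^n+s'H$ with $s,s'$ general. Then $\pi^*F=u^{nV}\psi$, where $\wt\psi\ge nB'$. The only monomials of weight $nB'$ are $v^n$ and $u^{B'}$, and both occur in $\psi$. So $F$ has a branch of type $L_i$, of multiplicity $n\mult G$. As $s$ is general, $\mult F\le n\mult G$, and $F$ has no other factor. Finally, $(F\cdot x)\ge\wt\pi^*x$, so \eqref{e:weight} gives the required bound. Now let $s,s'\to0$.
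\end{proof}

\begin{prop}\label{p:tower}
Let $L$ be a branch with $\ell$ Puiseux pairs, let $\rho\ge2$ be an integer, and put
\[
a_i=\Bigl\lceil\frac{V_i+\rho m^2}{\rho m\,w_i}\Bigr\rceil.
\]
Suppose that $T_0\in(x,y^\rho)$, and that $T_i\in(T_{i-1},x^{a_i})^{n_i}$ for $1\le i\le\ell$. Then $T_\ell$ is a limit of $L$.
\end{prop}

\begin{proof}
Let $L^\sharp$ be the branch with characteristic $(m;\beta_1+\rho m,\dots,\beta_\ell+\rho m)$. It has the same numbers $w_i$ as $L$, and $V^\sharp_i=V_i+\rho m^2$. Its contact orders are $c_L+\rho$, so by Proposition~\ref{p:construct} every limit of $L^\sharp$ is a limit of $L$.

We show by induction that $T_i$ is a limit of germs $G$ of type $L^\sharp_i$ with $(G\cdot x)\ge\rho m/w_{i+1}$. For $i=0$ we use the smooth germs $T_0+sx$, with $s$ general. For the inductive step, write
\[
T_i=\sum_{l=0}^{n_i}\varphi_l\,T_{i-1}^{\,l}\,x^{a_i(n_i-l)},
\]
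and replace $T_{i-1}$ by an approximating germ $G$. We have $(x^{a_i}\cdot G)\ge a_i\rho m/w_i\ge V_i^\sharp/w_i^2$. The resulting approximation of $T_i$ therefore lies in the ideal $Q^{n_i}$ of Lemma~\ref{l:cable}, applied to $L^\sharp$. Since $V^\sharp_i/w_i^2\ge\rho m/w_i$, that lemma completes the step.
\end{proof}

\subsection{Approximate roots}
Fix a Weierstrass polynomial $f$ of type $K$ and degree $M$. For each level $j$ of $K$ put $d_j=M/w'_j$ and $\alpha_j=V'_j/M^2$. We call a monic polynomial in $\C\{x\}[y]$ \emph{$j$--tight} if each of its roots has contact at least $\beta'_j/M$ with some root of $f$. A $j$--tight polynomial is $j'$--tight for $j'\le j$, and $f$ is $j$--tight for all $j$.

The next lemma will place $f$ at the top of a tower. Its proof uses the Tschirnhausen transformation of Abhyankar and Moh \cite{AM}.

\begin{lemma}\label{l:root}
Let $T'$ be $j$--tight of degree $D'$. Let $n\ge2$, and let $D$ be a positive multiple of $d_j$ with $nD\le D'$. There is a $j$--tight polynomial $T$ of degree $D$ such that $T'\in(T,x^a)^n$ for every non-negative integer $a\le\alpha_jD/2$.
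\end{lemma}

\begin{proof}
We drop the index $j$ and put $c=\beta'_j/M$. Deleting the terms of order at least $c$ from the roots of $f$ leaves $d$ distinct conjugate series $\eta_1,\dots,\eta_d$. The polynomial $P_0=\prod(y-\eta_k)$ is tight. For non-zero $P\in\C\{x\}[y]$, define $\nu(P)$ and a non-zero polynomial $\ini P\in\C[s]$ by
\[
P(x,\eta_1+sx^c)=(\ini P)(s)\,x^{\nu(P)}+\text{higher order terms}.
\]
Then $\nu$ is a valuation and $\ini$ is multiplicative. Writing $\ord_xP$ for the exponent of the largest power of $x$ dividing $P$, we claim:
\begin{itemize}
\item[(i)] $\nu(P)\le\ord_xP+\alpha\deg P$, and $\nu(P)=\alpha\deg P$ if $P$ is tight;
\item[(ii)] $\deg\ini P\le(\deg P)/d$, and a monic $P$ is tight exactly when equality holds;
\item[(iii)] if $S$ is tight and $P=qS+r$ with $\deg r<\deg S$, then $\nu(qS),\nu(r)\ge\nu(P)$.
\end{itemize}

Factor $P=p(x)\prod(y-\xi)$ over the field of Puiseux series. The value $\nu(P)$ does not change if $\eta_1$ is replaced by a conjugate, so
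\[
\nu(P)=\ord p+\sum_\xi A(\xi),\qquad A(\xi)=\frac1d\sum_k\min\{c,\ord(\eta_k-\xi)\}.
\]
By the ultrametric inequality, $A(\xi)$ does not decrease when $\xi$ is replaced by the nearest $\eta_k$, and it does not change if $\ord(\eta_k-\xi)\ge c$. Counting clusters gives
\[
A(\eta_k)=\frac1{M^2}\Bigl(\sum_{l<j}(w'_l-w'_{l+1})\beta'_l+w'_j\beta'_j\Bigr)=\alpha.
\]
Also $A(\xi)=\ord\xi$ when $\ord\xi<0$. Since $\ord_xP=\ord p+\sum\min\{0,\ord\xi\}$, this proves (i). The degree of $\ini P$ counts the roots $\xi$ with $\ord(\eta_1-\xi)\ge c$. Each $\eta_k$ has equally many such roots, and no root is counted twice, which proves (ii). If (iii) failed, we would have $\ini q\,\ini S=-\ini r$, whereas $\deg\ini r<\deg\ini S$ by (ii).

By (ii), $d$ divides $D'$. Let $R$ be the power of $P_0$ of degree $D'-nD$. Among the tight polynomials $T$ of degree $D$, choose one for which $E=T'-RT^n$ has least degree. We have $\deg E<D'$ and $\nu(E)\ge\alpha D'$.

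Suppose that $\deg E\ge D'-D$, and divide: $E=qRT^{n-1}+r$. Then $\deg q=\deg E-(D'-D)<D$, and $\nu(q)\ge\alpha D=\nu(T)$ by (iii). It follows from (ii) that $T+q/n$ is tight. Its error term
\[
r-R\sum_{l\ge2}\binom nlT^{n-l}(q/n)^l
\]
has smaller degree than $E$, a contradiction. Hence $\deg E<D'-D$.

Expand $E=\sum c_lT^l$ with $\deg c_l<D$. Repeated use of (iii) gives $\nu(c_lT^l)\ge\alpha D'$, so by (i) each non-zero $c_l$ satisfies
\[
\ord_xc_l\ge\alpha(D'-lD-\deg c_l).
\]
For $l\le n-2$ this is at least $(n-l-1)\alpha D$. For $l=n-1$ it is at least $\alpha D$, because $\deg c_{n-1}<D'-nD$. In both cases $\ord_xc_l\ge(n-l)\alpha D/2$. Therefore $T'=RT^n+E$ lies in $(T,x^a)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Put $C=(\sqrt h+2)^2$, $\lambda=h+2\sqrt h$, and $\varepsilon=1-h/\lambda$, so that
\[
(C-\lambda)\varepsilon=4,\qquad C\varepsilon=2(\sqrt h+2)\ge6.
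\]
Let $j(1)\le\dots\le j(\ell)$ be as in Lemma~\ref{l:levels}. This sequence takes at most $h$ values.

We choose degrees $D_\ell,\dots,D_0$, starting from $D_\ell=M$. Let $[i,i']$ be a maximal interval on which $j(\cdot)$ has a constant value $j$, and suppose that $D_{i'}$ has been chosen. Let $D_{i-1}$ be the largest multiple of $d_j$ with $w_iD_{i-1}\le w_{i'+1}D_{i'}$, and put $D_l=n_lD_{l-1}$ for $i\le l<i'$. For every $l$, then, $d_{j(l)}$ divides $D_{l-1}$ and $n_lD_{l-1}\le D_l$. As $l$ decreases from $i'$ to $i-1$, the quantity $w_{l+1}D_l$ drops by less than $w_id_j\le M/\lambda$. Setting $\rho=D_0$, we get
\[
\varepsilon M\le\rho m\le w_iD_{i-1}\quad\text{for all }i.
\]
In particular $\rho\ge C\varepsilon\ge6$.

We claim that the integers of Proposition~\ref{p:tower} satisfy $a_i\le\alpha_{j(i)}D_{i-1}/2$. Since $a_i\le(V_i+2\rho m^2)/(\rho m\,w_i)$ and $D_{i-1}\ge\rho m/w_i$, it suffices to show that
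\[
2V_i+4\rho m^2\le W,\qquad\text{where }W=V'_{j(i)}(\rho m/M)^2.
\]
Lemma~\ref{l:levels} gives $W\ge8k_iw_i^2$, and $V'_{j(i)}>M^2$ gives $W\ge\rho^2m^2$. As $V_i\le k_iw_i^2+m^2$, we obtain
\[
2V_i+4\rho m^2\le\frac W4+\frac W{18}+\frac{2W}3<W,
\]
which proves the claim.

Start from $T_\ell=f$ and apply Lemma~\ref{l:root} for $i=\ell,\dots,1$. This produces $j(i)$--tight polynomials $T_{i-1}$ of degree $D_{i-1}$ with $T_i\in(T_{i-1},x^{a_i})^{n_i}$. The roots of $T_0$ have positive order, so $T_0\in(x,y^\rho)$. By Proposition~\ref{p:tower}, $f$ is a limit of $L$, and Lemma~\ref{l:limit} finishes the proof.
\end{proof}

\section{Algebraic cobordisms}\label{s:cob}

Let $s_1,\dots,s_{M-1}$ be the standard generators of the braid group on $M$ strands. Put $\delta_w=s_1\cdots s_{w-1}$, and let $\Theta_w=\delta_w^w$ be the full twist on the first $w$ strands. These twists commute with each other. We write $\fb\preceq\fb'$ if $\fb^{-1}\fb'$ is a product of conjugates of the generators. This relation is transitive and invariant under multiplication on both sides.

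The algebraic knot $L$ is the closure of the $m$--braid
\[
\fb_L=\delta_{w_1}^{\beta_1}\,\delta_{w_2}^{\beta_2-\beta_1}\cdots\delta_{w_\ell}^{\beta_\ell-\beta_{\ell-1}}
\]
(compare with \cite{BK}). Indeed, the closure of the first power lies on a torus, and its $w_2$ parallel components pass through the first $w_2$ positions. The remaining factors replace these components by a satellite, whose twisting is measured from the torus framing. Inductively, we get an iterated cable with parameters $(n_i,B_i)$, where $B_1=\beta_1/w_2$ and $B_{i+1}=n_{i+1}n_iB_i+(\beta_{i+1}-\beta_i)/w_{i+2}$. Thus $B_i=b_i/w_{i+1}$, and these are the cabling parameters of $L$.

When $m\le M$, let $\widehat\fb_L$ be obtained from $\fb_L$ by replacing the first factor $\delta_m$ with $\delta_M$. This is an iterated stabilisation, so it is a positive $M$--braid with closure $L$. Feller \cite[Lemma 6]{FellerOptimal}, building on work of Rudolph and Orevkov, proved that inserting conjugates of generators in a quasipositive braid gives an algebraic cobordism between the closures. So there is an algebraic cobordism from $L$ to $K$ whenever $\widehat\fb_L\preceq\fb_K$.

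\begin{lemma}\label{l:subword}
If for every $i$ there is a $j$ with $w'_j\ge w_i$ and $\beta'_j\ge\beta_i$, then there is an algebraic cobordism from $L$ to $K$.
\end{lemma}

\begin{proof}
For $\beta_{i-1}<k\le\beta_i$, the $k$--th factor of $\fb_L$ is $\delta_{w_i}$, while the $k$--th factor of $\fb_K$ is $\delta_w$ for some $w\ge w_i$. Hence $\widehat\fb_L$ is a subword of $\fb_K$.
\end{proof}

\begin{lemma}\label{l:conics}
If $2w\le M$, then $\Theta_w^4\preceq\Theta_{2w}$.
\end{lemma}

\begin{proof}
Take $w$ conics $y=x^2+\lambda_ky^2$, with distinct non-zero $\lambda_k$. Any two of them meet only at the origin, with multiplicity $4$. The braid monodromy of their union, for a general projection, writes $\Theta_{2w}$ as a product of a conjugate of $\Theta_w^4$ and of conjugates of generators. As $\Theta_{2w}$ is central on $2w$ strands, we can conjugate this product so that the former factor is $\Theta_w^4$ itself.
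\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cob}]
(a) Rounding the exponents gives
\[
\widehat\fb_L\preceq\delta_M\prod_i\Theta_{w_i}^{r_i},\qquad\delta_M\prod_j\Theta_{w'_j}^{r'_j}\preceq\fb_K.
\]
Here $r_i=\lceil(\beta_i-\beta_{i-1})/w_i\rceil$, $r'_1=\lfloor(\beta'_1-1)/M\rfloor$, and $r'_j=\lfloor(\beta'_j-\beta'_{j-1})/w'_j\rfloor$ for $j>1$. It remains to compare the two products of twists.

Call $w^2$ the \emph{area} of $\Theta_w$, and put $Y_i=\sum_{l\le i}r_lw_l^2$ and $X_j=\sum_{l\le j}r'_l(w'_l)^2$. Since $w_{l+1}\le w_l/2$, and likewise for $K$, we have
\[
Y_i\le V_i+\tfrac43m^2\le k_iw_i^2+\tfrac73m^2,\qquad X_j\ge\max\{M^2,V'_j-\tfrac43M^2\}\ge\tfrac37V'_j.
\]
Apply Lemma~\ref{l:levels} with $C=13$ and $\lambda=2$. For each $i$ it gives a $j$ with $w'_j\ge2w_i$ and
\[
Y_i\le\Bigl(\frac{14}{363}+\frac7{507}\Bigr)X_j<\frac{X_j}{16}.
\]

Now round the number of strands in each twist to a power of $2$, upwards for $L$ and downwards for $K$. Each area changes by a factor of at most $4$. After rounding, therefore, for every $e$ the twists of $K$ on at least $2^e$ strands have total area no smaller than those of $L$.

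We compare the products by descending induction on $e$. Match each twist of $L$ on $2^e$ strands with an equal twist of $K$. Then use Lemma~\ref{l:conics} to replace each unmatched twist of $K$ on $2^e$ strands with four twists on $2^{e-1}$ strands. This preserves area, so there are enough twists at every step. Hence $\widehat\fb_L\preceq\fb_K$.

(b) By \eqref{e:semi} we have $M\ge m$. Given $i$, let $j$ be the largest index with $w'_j\ge w_i$. Lemma~\ref{l:estimates} gives
\[
k_iw_i\le\Gamma_K(k_i)\le\sqrt{2k_iV'_j}+k_i(w_i-1),
\]
so $V'_j\ge k_i/2$. Put $c=\beta_i/m$ and $c'=\beta'_j/M$. We have $V'_j\le M^2c'$ and $k_i\ge V_i/(2w_i^2)\ge c/2$, hence $c'/c\ge1/(4M^2)$. Since the pair is not resonant, $c'\ge3c$. Thus $\beta'_j\ge\beta_i$, and Lemma~\ref{l:subword} applies.
\end{proof}

\section{Examples}\label{s:examples}

In the braid $\fb_L$, the twisting of each level is carried by a single cluster, whereas a deformation needs room for all the clusters at once. We exploit this first in a small case, and then in a family.

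\begin{ex}
Let $K$ have characteristic $(6;9,19)$, and let $L$ have characteristic $(6;8,19)$. Then $K$ is the $(3,28)$--cable of $T_{2,3}$, of genus $30$, and $L$ is the $(2,35)$--cable of $T_{3,4}$, of genus $23$. The braid $\fb_L=\delta_6^8\delta_2^{11}$ is a subword of $\fb_K=\delta_6^9\delta_3^{10}$, so there is an algebraic cobordism of genus $7$ from $L$ to $K$.

The roots of $K$ form two triples, and those of $L$ form three pairs. Let $a$ be the indicator function of the nine pairs of roots of $K$ that meet both triples. Every labelling splits one of the three pairs of $L$ between the two triples, so
\[
\langle a,\sigma_*c_L\rangle\ge8\cdot\frac86+\frac{19}6=\frac{83}6>\frac{81}6=\langle a,c_K\rangle.
\]
By Proposition~\ref{p:weights}, $K$ does not deform to $L$. Both the cobordism and the obstruction persist when the last exponent of $K$ is replaced by any larger integer prime to $3$.
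\end{ex}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We may assume that $C\ge1$. For $1\le i\le h$ put
\[
w_i=n(n+1)^{h-i},\qquad w'_i=(hn-1)\,n^{h-i},
\]
and let $w_{h+1}=w'_{h+1}=1$, $m=w_1$, $M=w'_1$. We fix $n\ge2$ so large that $w'_i>Cw_i$ for all $i\le h$.

Choose the exponents in the order $\beta_1,\beta'_1,\beta_2,\beta'_2,\dots,\beta'_h$. Each is required to give the prescribed greatest common divisor, and to be large enough that:
\begin{itemize}
\item $\beta'_i\ge\beta_i$ for all $i$;
\item $w'_{i+1}k\ge Cw_{i+1}(k+g(L_i))$ for $i<h$ and all $k>k'_i$;
\item $k'_h\ge g(L)$;
\item $\beta_{i+1}/m>\binom M2\beta'_i/M$ for $i<h$.
\end{itemize}
This is possible because $L_i$ depends only on $\beta_1,\dots,\beta_i$, while $k'_i$ tends to infinity with $\beta'_i$. Lemma~\ref{l:subword} gives an algebraic cobordism from $L$ to $K$.

Given $k\le g(L)$, let $i$ be the least index with $k\le k'_i$. Recalling that $g(L_0)=0$, we get from Lemma~\ref{l:estimates}
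\[
\Gamma_K(k)\ge w'_ik\ge Cw_i(k+g(L_{i-1}))\ge C\,\Gamma_L(k).
\]

Finally, suppose that $K$ deforms to $L$. Theorem~\ref{t:contact}(a) gives a labelling with $\binom M2c_K\ge\sigma_*c_L$. By the last condition above, it sends each level-$i$ cluster of $L$ into a level-$i$ cluster of $K$. Let $r_i\ge1$ be the largest number of level-$i$ clusters of $L$ sent into the same one. Comparing sizes gives $r_h\le h-1$. For $i<h$, a level-$i$ cluster consists of $n+1$ clusters of the next level in $L$, and of $n$ such clusters in $K$. Hence $(n+1)r_i\le nr_{i+1}$, and so $r_i<r_{i+1}$. It follows that $r_1\le0$, a contradiction.
\end{proof}

\end{document}
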